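\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Temperature Bounds for a Heat Conducting Bubble with Application to Sonoluminescence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The temperature of a van der Waals fluid in a spherical bubble of uniform
pressure is studied without the adiabatic assumption. A maximum principle
yields an explicit ceiling on the local temperature, valid for every
history of the radius and every thermal conductivity. For a hard core gas
the ceiling is optimal, up to a term proportional to the internal entropy
of a cold particle. When the atoms can be excited, the optimal temperature
is strictly higher than the adiabatic one. For a monotone collapse the
central temperature is bounded from both sides. In Rayleigh collapse the
bounds fix it within a factor of about five and show that it scales as the
power $6/7$ of the maximum radius.
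\end{abstract}

\maketitle

\section{Introduction}

The light from a sonoluminescing bubble is generally attributed to the
heating of its contents during collapse \cite{Barber,Brenner}. A standard
estimate of this heating is the adiabatic law with an excluded volume $b$
per particle \cite{Lofstedt},
\begin{equation}
\frac{T_f}{T_i}=\left(\frac{v_i-b}{v_f-b}\right)^{2/3}.
\label{I1}
\end{equation}
Sivasubramanian, Widom and Srivastava \cite{SWS} derived Eq.(\ref{I1}) from
the van der Waals free energy. They also explained why noble gases become
hotter than molecular gases, and estimated the concentration of excited
atoms. Their fluid has a uniform temperature and exchanges no heat, and its
excitation does not affect the temperature.

A real bubble absorbs heat as it grows and loses heat as it shrinks
\cite{Hickling,Kamath,Yasui}. The usual description of this exchange
combines a uniform pressure with a nonuniform temperature
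\cite{Nigmatulin,Prosperetti}. Peak temperatures have been obtained from it
numerically \cite{Kamath,Stricker} and from reduced models
\cite{Lohse,Toegel,Storey,Preston,Zhou}, whose accuracy is judged against
numerical solutions. The rigorous literature concerns well-posedness,
stability near equilibrium and weak forcing \cite{Biro,LW1,LW2,Hao}. We
know of no sharp bound on the temperature at large amplitude. Since the
drive can be shaped to enhance the light \cite{Holzfuss}, one may ask how
hot a bubble can be made by a well chosen sequence of expansions and
compressions.

This question is answered below within the uniform pressure theory. We prove
a ceiling, Eq.(\ref{V7}), on the temperature at every point and every time.
It depends on the history only through the largest volume reached, and it
includes the hard core, the attraction and the internal states of the
particles. For a hard core gas we construct drives which approach the
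ceiling, Eq.(\ref{E5}), and which beat adiabatic compression over the same
range of volumes. We also prove two sided bounds for a collapse at finite
speed. In Rayleigh collapse they replace Eq.(\ref{I1}) by Eq.(\ref{D18}).

The maximum principle is derived for a general fluid in Sec.II and applied
to the van der Waals fluid in Sec.III. Collapse at finite speed is treated
in Sec.IV. Optimality and the role of excited atoms are the subject of
Sec.V. The concluding Sec.VI gives the physical interpretation and the
limits of the results.

\section{Thermodynamics}

Consider $N$ particles in a spherical bubble of radius $R(t)$. Label each
spherical shell of fluid by the fraction $m\in[0,1]$ of the particles which
it encloses. If $v(m,t)$ is the volume per particle, the radius $r$ of the
shell obeys
\begin{equation}
\frac{4\pi r^3}{3}=N\int_0^m v\,dm' .
\label{T1}
\end{equation}
The pressure $p(t)$ is uniform. By Fourier's law, the entropy per particle
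$s$ obeys
\begin{equation}
Ts_t=J_m,\quad J=KT_m,\quad K=\frac{(4\pi r^2)^2\kappa}{N^2v}.
\label{T2}
\end{equation}
Subscripts $m$ and $t$ denote partial derivatives, and the conductivity
$\kappa(T,v)$ is any smooth positive function. The liquid keeps the wall at
its own temperature, and the bubble starts in thermal equilibrium,
\begin{equation}
T(1,t)=T(m,0)=T_0 .
\label{T3}
\end{equation}
We consider smooth spherically symmetric solutions. No equation of motion
is imposed on $R(t)$, so the results hold for any drive and any mechanical
model of the liquid. We write $\langle\cdot\rangle=\int_0^1(\cdot)\,dm$.
The subscript $h$ marks the hottest shell at a given time, which is also
the shell of largest entropy.

Suppose that the specific heat at constant pressure satisfies
$C\le c_p<\infty$ for a constant $C>0$. Introduce the potential temperature
and its integral,
\begin{equation}
\theta=e^{s/C},\qquad \Theta(m,t)=\int_0^m\theta\,dm' .
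\label{T4}
\end{equation}
Then $\theta_t=\lambda J_m$ with $\lambda=\theta/(CT)$. Since the pressure
is uniform,
\begin{equation}
\frac{\lambda_m}{\lambda}=\left(\frac{c_p}{C}-1\right)\frac{T_m}{T},
\label{T5}
\end{equation}
so that $\lambda_mJ\ge0$. An integration by parts, with $J(0,t)=0$, gives
\begin{equation}
\Theta_t=\lambda J-\int_0^m\lambda_mJ\,dm'\le\lambda J
=\frac{K}{c_p}\,\Theta_{mm}.
\label{T6}
\end{equation}

The ordinary maximum principle bounds $s$ by its past wall values. Those
values involve the pressure, which itself depends on the heat exchanged. To
obtain a bound in terms of the volume, fix $g>0$ and define
\begin{equation}
L=\Theta+(1-m)\theta,\qquad F=\theta L^g .
\label{T7}
\end{equation}
(Maximum principles for auxiliary combinations of thermal variables occur
in a different gas model in \cite{LLT}.) The function $F$ has three useful
properties at fixed time.

(i) Since $L_m=(1-m)\theta_m$,
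\begin{equation}
F_m=L^{g-1}\{L+g(1-m)\theta\}\,\theta_m .
\label{T8}
\end{equation}
Thus $F_m$ has the sign of $J$ for $m>0$.

(ii) If $F$ takes its largest value at $m_0$, then no shell inside $m_0$ is
hotter than $m_0$. Otherwise let $m_1<m_0$ maximize $\theta$ on $[0,m_0]$.
Then $\Theta(m_0)\le\Theta(m_1)+(m_0-m_1)\theta(m_1)$. This gives
$L(m_0)\le L(m_1)$ and hence $F(m_0)<F(m_1)$.

(iii) At the hottest shell $L\ge\langle\theta\rangle$. Therefore
\begin{equation}
\max_mF\ge\Phi,\qquad \Phi(t)\equiv\theta_h\langle\theta\rangle^g .
\label{T9}
\end{equation}

Now take $\varepsilon>0$ and let $(m_0,\tau_0)$ maximize
$e^{-\varepsilon\tau}F(m,\tau)$ on $[0,1]\times[0,t]$. Suppose that
$\tau_0>0$ and $m_0<1$. Then $J=0$ at this point, by Eq.(\ref{T8}) if
$m_0>0$ and by symmetry if $m_0=0$. Eq.(\ref{T6}) gives $\Theta_t\le0$.
Furthermore $J_m\le0$, since otherwise $J$ and $F_m$ would be positive just
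outside $m_0$. Hence $\theta_t\le0$, and Eq.(\ref{T7}) gives $F_t\le0$.
This is impossible, because a maximum requires $F_t\ge\varepsilon F>0$.

It follows that $\tau_0=0$ or $m_0=1$. In both cases, by Eq.(\ref{T3}) and
property (ii), the wall is a hottest shell and $F(m_0,\tau_0)=\Phi(\tau_0)$.
Using property (iii) and letting $\varepsilon\to0$, we arrive at the
maximum principle
\begin{equation}
\Phi(t)\le\max\{\Phi(\tau):\ \tau\le t,\ T_h(\tau)=T_0\}.
\label{T10}
\end{equation}
The quantity $\Phi$ is thus controlled by those times at which no part of
the fluid is hotter than the liquid.

\section{van der Waals Theory}

Let $w=v-b$ be the free volume per particle. The mean field equations of
state are
\begin{eqnarray}
p&=&\frac{k_BT}{w}-\frac{a}{v^2},\nonumber\\
s&=&c\ln T+k_B\ln w+\sigma(T),
\label{V1}
\end{eqnarray}
where an additive constant in $s$ has been dropped. Here $c=3k_B/2$ for
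atoms and $c=5k_B/2$ for freely rotating diatomic molecules. The entropy
$\sigma(T)$ of the remaining internal states (electronic or vibrational) is
nonnegative and nondecreasing. We put $\sigma_0=\sigma(T_0)$ and choose
\begin{equation}
C=c+k_B,\qquad \gamma=C/c,\qquad g=\gamma-1 .
\label{V2}
\end{equation}

The fluid is assumed to remain in one phase, with $p>0$ and
$(\partial p/\partial v)_T<0$. This is automatic if $a=0$, or if $T$ stays
above the critical temperature $T_{cr}=8a/(27bk_B)$. Then $v$ increases
with $T$ at fixed pressure, and
\[
c_p=c+T\sigma'(T)+\frac{k_B}{1-2aw^2/(k_BTv^3)}\ge C,
\]
as required in Sec.II.

Let $\Pi=T/w=(p+a/v^2)/k_B$. The potential temperature has the two forms
\[
\theta=T\,\Pi^{-g/\gamma}e^{\sigma/C}=w\,\Pi^{1/\gamma}e^{\sigma/C}.
\]
Using the first for $\theta_h$ and the second for $\langle\theta\rangle$
yields
\begin{equation}
\Phi=T_he^{\sigma(T_h)/C}
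\left\langle w\,(\Pi/\Pi_h)^{1/\gamma}e^{\sigma/C}\right\rangle^g .
\label{V3}
\end{equation}
The hottest shell has the largest $v$, so that $\Pi\ge\Pi_h$. With
$\bar w=\langle w\rangle=(4\pi R^3/3N)-b$, we have at all times
\begin{equation}
\Phi\ge T_he^{\sigma(T_h)/C}\,\bar w^g .
\label{V4}
\end{equation}
In the other direction, $\Pi_h\ge p/k_B$ and the concavity of the power
$1/\gamma$ give
\[
w\left(\frac{\Pi}{\Pi_h}\right)^{1/\gamma}
\le w\left(\frac{k_BT}{pw}\right)^{1/\gamma}\le w+\delta ,
\]
where $\gamma\delta$ is any upper bound for $(k_BT/p)-w$ on the states
visited. When $T_h=T_0$ we also have $\sigma\le\sigma_0$ throughout the
bubble. At such times
\begin{equation}
\Phi\le T_0e^{\gamma\sigma_0/C}(\bar w+\delta)^g .
\label{V5}
\end{equation}

For $a=0$ one may take $\delta=0$. For $a>0$ and $T>T_{cr}$ one may take
$\delta=32b/(5\gamma)$, since
\begin{eqnarray}
\frac{k_BT}{p}-w&=&\frac{aw^2}{k_BTv^2-aw}\nonumber\\
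&\le&\frac{27b}{8-11(b/w)+8(b/w)^2}\le\frac{32b}{5}.
\label{V6}
\end{eqnarray}

We now insert Eqs.(\ref{V4}) and (\ref{V5}) into Eq.(\ref{T10}), take
logarithms and use $Cg=\gamma k_B$. The result is the temperature ceiling.
{\it For every history of the radius and every conductivity, at every point
and time,}
\begin{equation}
S(T)\le\gamma k_B\ln\Lambda+(\gamma-1)\sigma_0 ,
\label{V7}
\end{equation}
where the increasing function $S$ and the compression ratio $\Lambda$ are
\begin{eqnarray}
S(T)&=&C\ln(T/T_0)+\sigma(T)-\sigma_0,\label{V8}\\
\Lambda&=&\frac{\max_{\tau\le t}\bar w(\tau)+\delta}{\bar w(t)}.
\label{V9}
\end{eqnarray}
Both corrections are very small for argon. At room temperature
$\sigma_0<10^{-180}k_B$. At room temperature and pressure
$b/v\approx1.3\times10^{-3}$ \cite{SWS}. If the radius grows tenfold from
this state, $\delta$ changes $\Lambda$ by about five parts in a million.

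For atoms with frozen internal states, Eq.(\ref{V7}) reads
\begin{equation}
T(m,t)\le T_0\,\Lambda^{2/3}.
\label{V10}
\end{equation}
The adiabatic Eq.(\ref{I1}), started from the largest volume, is thus a
pointwise bound on all heat conducting motions, apart from the shift
$\delta$. No number of preparatory cycles can overcome it.

The ceiling may also be read as the least compression needed to reach a
temperature $T$ anywhere in the bubble,
\begin{equation}
\Lambda\ge\left(\frac{T}{T_0}\right)^{c/k_B}
\exp\left(\frac{\sigma(T)}{\gamma k_B}-\frac{\sigma_0}{k_B}\right).
\label{V11}
\end{equation}
For example, argon reaches $T=50\,T_0$ adiabatically at $\Lambda\approx360$.
A diatomic gas with negligible $\sigma_0$ cannot reach it by any drive
unless $\Lambda>1.7\times10^4$.

\section{Collapse Dynamics}

The ceiling allows for arbitrarily fast motion. We now take the actual
speed into account. In this section $R(t)$ is nonincreasing and the fluid
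is a hard core noble gas, with $\gamma=5/3$ and $a=\sigma=0$. The
conductivity is assumed to obey
\begin{equation}
\kappa_0\le\kappa\le\kappa_0T/T_0\quad{\rm for}\quad T\ge T_0 .
\label{D1}
\end{equation}
This includes all the laws $\kappa\propto T^n$ with $0\le n\le1$.
Temperatures are measured in units of $T_0$ during the derivation.

Here $\theta=T^{3/5}w^{2/5}$ and $T/w$ is uniform, so that
\begin{equation}
\frac{w}{\bar w}=\frac{\theta}{\langle\theta\rangle},\qquad
T=\theta\left(\frac{\langle\theta\rangle}{\bar w}\right)^{2/3}.
\label{D2}
\end{equation}
Since $c_p=C$, Eq.(\ref{T6}) is an equality. With $A=K/C$ and the wall
condition,
\begin{equation}
\Theta_t=A\Theta_{mm},\qquad
\left.\Theta_m\Theta^{2/3}\right|_{m=1}=\bar w^{2/3}.
\label{D3}
\end{equation}
Also $\Theta(0,t)=0$ and $\Theta(m,0)=m\,\bar w(0)^{2/5}$.

We first show that $\Theta$ is concave in $m$. The function $q=\Theta_t$
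vanishes at $t=0$ and at $m=0$. It obeys $q_t=Aq_{mm}+(A_t/A)q$, and at the
wall
\[
\Theta^{2/3}q_m+\tfrac23\,\theta\,\Theta^{-1/3}q=
\frac{d}{dt}\bar w^{2/3}\le0 .
\]
The ratio $A_t/A$ is bounded on a finite time interval, because
$A/m^{4/3}$ is smooth and positive on the ball. Take $M>\sup(A_t/A)$. A
positive maximum of $e^{-Mt}q$ is excluded in the interior by the equation
for $q$. It is excluded at the wall because there it would have $q_m\ge0$.
Hence $q\le0$ and $\Theta_{mm}\le0$. In particular $T\ge1$, and the hottest
point is the center.

With $\bar v=b+\bar w$, define a diffusion rate, a diffusion time and a
P\'eclet number by
\begin{equation}
\omega=\frac{\kappa_0\bar v}{CR^2},\quad u=\int_0^t\omega\,d\tau,\quad
{\rm Pe}=\frac{|\dot R|}{\omega R}.
\label{D4}
\end{equation}
Eqs.(\ref{T1}), (\ref{T2}) and (\ref{D2}) then give
\[
A=9\omega\frac{\kappa}{\kappa_0}
\left(\frac{bm+\bar w\Theta/\langle\theta\rangle}{b+\bar w}\right)^{1/3}
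\frac{bm+\bar w\Theta/\langle\theta\rangle}
{b+\bar w\theta/\langle\theta\rangle}.
\]
Concavity implies $\Theta\ge m\langle\theta\rangle$ and $\Theta\ge m\theta$.
The fraction in parentheses therefore lies between $m$ and
$\Theta/\langle\theta\rangle$, and the last fraction lies between $m$ and
$\Theta/\theta$. Using Eqs.(\ref{D1}), (\ref{D2}) and
$\langle\theta\rangle\le\Theta/m$, we find
\begin{equation}
9\omega m^{4/3}\le A\le9\omega\,\bar w^{-2/3}m^{-1/3}\Theta^{5/3}.
\label{D5}
\end{equation}

For an upper bound, let $f$ be a smooth, concave and nonincreasing function
on $(-\infty,u(t)]$ such that
\begin{equation}
f(u(\tau))\ge\bar w(\tau)^{2/5}\quad{\rm for}\quad0\le\tau\le t .
\label{D6}
\end{equation}
Define
\begin{equation}
\Theta^+=\int_0^mf\left(u-\frac{1-m'^{2/3}}{6}\right)dm' .
\label{D7}
\end{equation}
Since $f'$ is nonincreasing,
\[
\Theta^+_t\ge\omega mf'\left(u-\frac{1-m^{2/3}}{6}\right)
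=9\omega m^{4/3}\Theta^+_{mm}.
\]
Suppose that $e^{-\varepsilon\tau}(\Theta-\Theta^+)$ had a positive
maximum. It could not lie at $\tau=0$ or $m=0$, and it would have
$\Theta_t>\Theta^+_t$. At an interior point this is impossible, since
\[
\Theta_t\le9\omega m^{4/3}\Theta_{mm}
\le9\omega m^{4/3}\Theta^+_{mm}\le\Theta^+_t .
\]
At the wall we would have $\Theta_m\ge f(u)$ and $\Theta>\Theta^+\ge f(u)$,
contrary to Eqs.(\ref{D3}) and (\ref{D6}). Hence $\Theta\le\Theta^+$.

The limit $m\to0$ gives $\theta_h\le f(u-\frac16)$. At $m=1$, Jensen's
inequality gives $\langle\theta\rangle\le f(u-\frac1{15})$. By
Eq.(\ref{D2}),
\begin{equation}
\frac{T_h}{T_0}\le
\frac{f(u-\frac16)\,f(u-\frac1{15})^{2/3}}{\bar w^{2/3}} .
\label{D8}
\end{equation}

For a lower bound, let $Y$ and $X$ be defined by
\begin{equation}
\frac{dY}{du}=10\,(\bar w^{-2/3}-Y),\qquad X=\frac{1}{Y\bar w^{2/3}},
\label{D9}
\end{equation}
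with $X=1$ initially. Consider a time interval starting at zero on which
$X$ is nondecreasing. Since
\[
\frac{d\ln X}{du}=2\,{\rm Pe}\,\frac{\bar v}{\bar w}-10\,(X-1),
\]
this holds at least as long as ${\rm Pe}$ is nondecreasing. Indeed $X-1$
cannot then rise above the nondecreasing function
${\rm Pe}\,\bar v/(5\bar w)$. Put $\alpha=Y^{-3/5}$, $\beta=1-1/X$ and
\begin{equation}
\Theta^-=\alpha\left(m-\tfrac35\beta m^{5/3}\right).
\label{D10}
\end{equation}
The profile $\Theta^-_m$ is quadratic in $m^{1/3}$. Quadratic profiles
serve as approximations in \cite{Zhou}, whereas this one will be a bound.
From $\dot\alpha=-6\omega(X-1)\alpha$ and $\dot\beta\ge0$ we have
\begin{equation}
\Theta^-_t\le-6\omega(X-1)\,\Theta^- .
\label{D11}
\end{equation}

Suppose that $e^{-\varepsilon\tau}(\Theta^--\Theta)$ had a positive
maximum. Again it would have $\tau>0$, $m>0$ and $\Theta^-_t>\Theta_t$. At
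an interior point, $0\ge\Theta_{mm}\ge-\frac23\alpha\beta m^{-1/3}$ and
$\Theta^{5/3}\le(\alpha m)^{2/3}\Theta^-$. Eq.(\ref{D5}) would then give
\[
\Theta_t\ge-6\omega\beta\,\alpha^{5/3}\bar w^{-2/3}\Theta^-
=-6\omega(X-1)\,\Theta^- ,
\]
which contradicts Eq.(\ref{D11}). At the wall we would have
$\Theta_m\Theta^{2/3}<\alpha^{5/3}(1-\beta)=\bar w^{2/3}$, which
contradicts Eq.(\ref{D3}). Hence $\Theta\ge\Theta^-$, and
\begin{equation}
\frac{T_h}{T_0}\ge X\left(1-\tfrac35\beta\right)^{2/3}
\ge\frac{(2/5)^{2/3}}{Y\bar w^{2/3}} .
\label{D12}
\end{equation}
Eqs.(\ref{D8}) and (\ref{D12}) bound the central temperature by quadratures
of the radius curve alone.

We apply them to Rayleigh's collapse from rest at $R_i$ \cite{Rayleigh},
under a net pressure $P$ in a liquid of density $\rho$,
\begin{equation}
\dot R^2=\frac{2P}{3\rho}\left(\frac{R_i^3}{R^3}-1\right).
\label{D13}
\end{equation}
The P\'eclet number increases during this motion and is given by
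\begin{eqnarray}
{\rm Pe}&=&(R_*/R)^{7/2}\,(1-R^3/R_i^3)^{1/2},\nonumber\\
R_*&=&\left(\frac{15Nk_B}{8\pi\kappa_0}\right)^{2/7}
\left(\frac{2PR_i^3}{3\rho}\right)^{1/7}.
\label{D14}
\end{eqnarray}
Let $R_b$ be the hard core radius, $4\pi R_b^3=3Nb$, and suppose that
\begin{equation}
R_i\ge2R_*,\qquad R_b<R\le R_*/2 .
\label{D15}
\end{equation}
Choose $R_*$ as the unit of length. A constant factor in $\bar w$ cancels
from the bounds, so we may write $\bar w=R^3-R_b^3$. Let $R_\ell$ be the
radius at the earlier diffusion time $u-\ell$, with $R_\ell=R_i$ before the
motion starts. Integrating $du=|dR|/(R\,{\rm Pe})$ gives
\begin{equation}
\min\{1,R^{7/2}+\mu\ell\}\le R_\ell^{7/2}\le R^{7/2}+\tfrac72\ell ,
\label{D16}
\end{equation}
where $\mu=\frac72(\frac78)^{1/2}\approx3.274$.

By the right inequality, $f(u-\ell)=(R^{7/2}+\frac72\ell)^{12/35}$ obeys
Eq.(\ref{D6}). Eq.(\ref{D8}) and the inequality of the arithmetic and
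geometric means yield
\begin{eqnarray*}
T_h\bar w^{2/3}&\le&(R^{7/2}+\tfrac7{12})^{12/35}
(R^{7/2}+\tfrac7{30})^{8/35}\\
&\le&0.60\,(1+2R^{7/2}).
\end{eqnarray*}

For the lower bound we write the solution of Eq.(\ref{D9}) as
\[
Y=\int_0^\infty10\,e^{-10\ell}\,(R_\ell^3-R_b^3)^{-2/3}\,d\ell
\]
and put $\xi=(R^{7/2}+\mu\ell)^{2/7}$. The range $\xi>1$ has $R_\ell\ge1$
and $\ell>0.278$. It contributes less than $(8/7)^{2/3}e^{-2.78}<0.07$. In
the remaining range $R_\ell\ge\xi$, and
\[
(\xi^3-R_b^3)^{-2/3}\le(\mu\ell)^{-4/7}
+(R_b/\xi)^3(\xi^3-R_b^3)^{-2/3}.
\]
The first term is integrated directly. In the second we drop the
exponential and integrate over all $\xi>R_b$, with $(R_b/\xi)^3$ as the
variable. In terms of the gamma and beta functions,
\begin{eqnarray}
Y&\le&0.07+\left(\frac{10}{\mu}\right)^{4/7}\Gamma(\tfrac37)
+\frac{35}{3\mu}B(\tfrac12,\tfrac13)R_b^{3/2}\nonumber\\
&\le&4\,(1+4R_b^{3/2}),
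\label{D17}
\end{eqnarray}
where $\Gamma(\frac37)\approx2.068$ and $B(\frac12,\frac13)\approx4.207$.

Inserting Eq.(\ref{D17}) into Eq.(\ref{D12}) and restoring units, we obtain
the collapse law. {\it Under Eqs.(\ref{D1}), (\ref{D13}) and (\ref{D15}),
the central temperature is}
\begin{equation}
\frac{T_h}{T_0}=Q\left(\frac{R_*^3}{R^3-R_b^3}\right)^{2/3},
\label{D18}
\end{equation}
{\it where}
\begin{equation}
\frac{0.13}{1+4(R_b/R_*)^{3/2}}\le Q\le
0.60\left[1+2\left(\frac{R}{R_*}\right)^{7/2}\right].
\label{D19}
\end{equation}

Reduced models switch from isothermal to adiabatic behavior near
${\rm Pe}\sim1$ \cite{Lohse,Storey}. Eq.(\ref{D18}) proves this rule with
explicit constants. For fixed $N$ and $R\ll R_*$, the temperature is
proportional to $R_i^{6/7}\kappa_0^{-4/7}$ within a factor of five, while
Eq.(\ref{I1}) gives $R_i^2$. Helium conducts about $28$ times better than
xenon, and $28^{4/7}\approx6.7$ exceeds the ratio of the two bounds. Within
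the model, xenon therefore becomes hotter than the same amount of helium
deep in the same collapse. Measured temperatures also increase from helium
to xenon \cite{Didenko}.

As an illustration of the formulas, take an argon bubble of radius
$4.5\ \mu$m at $300$ K and one atmosphere, with $\kappa_0=0.0177$ W/(m K).
Let it collapse in water from $R_i=45\ \mu$m under $P=1$ atm. Then
$R_*\approx14\ \mu$m and $R_b\approx0.49\ \mu$m. If Eq.(\ref{D13}) is
followed down to $R=1\ \mu$m, the central temperature lies between about
$8\times10^3$ K and $4\times10^4$ K. Eq.(\ref{I1}) gives
$6.6\times10^3$ K when started from the ambient radius and
$6.6\times10^5$ K when started from $R_i$. Both values lie outside the
bounds.

\section{Electronic Excitation of Atoms}

We return to arbitrary drives and show that Eq.(\ref{V7}) can be
approached. Let $a=0$, and let $b$, $\kappa$ and a smooth $\sigma(T)$ be
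arbitrary. It is convenient to prescribe a smooth pressure $p(t)>0$ which
is constant near $t=0$. The radius then follows from Eq.(\ref{T1}), and the
external pressure which produces it follows from the Rayleigh-Plesset
equation.

Such a solution exists by standard parabolic theory \cite{LSU}. Put
$H(T)=\int^Tc_p\,dT$ and regard $y=m^{1/3}$ as the radial coordinate of a
unit ball. Eq.(\ref{T2}) becomes
\begin{equation}
H_t=J_m+w\dot p=\nabla\cdot(D\nabla H)+w\dot p .
\label{E1}
\end{equation}
Here $D=K/(9y^4c_p)$ is a smooth positive function of $T$, $p$ and the mean
of $v$ over the ball of radius $y$. The ordinary maximum principle confines
$s$ to the range of its wall values, so that $D$ is bounded above and
below. The De Giorgi-Nash estimate then gives a H\"older bound on $H$.
Taking the mean over a ball preserves H\"older bounds. The Schauder
estimates therefore apply, and the Leray-Schauder theorem gives a smooth
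solution on any finite time interval.

Fix two free volumes $w_f<w_1$. Start the bubble at the {\it smaller} one,
with pressure $p_f=k_BT_0/w_f$ and entropy $s_f$. Let $(T_1,p_1)$ be the
state with entropy $s_f$ and free volume $w_1$. Lower the pressure
monotonically to $p_1$ in a time $\varepsilon$, and then raise it
monotonically to $p_f$ in a time $\varepsilon'\le\varepsilon$. Throughout
the cycle
\[
s_f\le s\le s_1,\qquad s_1\equiv s(T_0,p_1).
\]
The thermodynamic state thus remains in a fixed compact set. Below, $M$
denotes constants independent of $\varepsilon$ and $\varepsilon'$.

From Eqs.(\ref{T2}), (\ref{T3}) and (\ref{E1}),
\[
\frac{d}{dt}\langle H-T_0s\rangle=\bar w\dot p
-T_0\left\langle\frac{J^2}{KT^2}\right\rangle .
\]
The total variation of $p$ is fixed and $K$ is bounded, so that
$\int\langle J^2\rangle dt\le M$. By the Schwarz inequality,
\begin{equation}
\int_{t}^{t'}\langle|J|\rangle\,d\tau\le M\sqrt{t'-t}.
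\label{E2}
\end{equation}

Consider first the bulk of the gas. Integrating Eq.(\ref{T6}) over $m$ and
time gives
\begin{equation}
\langle(1-m)(\theta-\theta_f)\rangle\le M\sqrt\varepsilon ,
\label{E3}
\end{equation}
where $\theta_f=e^{s_f/C}$. Since $\theta-\theta_f$ is nonnegative and
bounded, its mean tends to zero with $\varepsilon$, uniformly over the
cycle. The bubble volume therefore follows the adiabat $s=s_f$ in this
limit. The largest value of $\bar w$ tends to $w_1$, the final value tends
to $w_f$, and the final ratio $\Lambda$ tends to $w_1/w_f$.

Consider next the gas near the wall. At time $\varepsilon$ the wall entropy
is $s_1$. By continuity there is a smooth weight $\varphi(m)\ge0$ with
$\langle\varphi\rangle=1$, supported in an interval inside $(0,1)$ on which
$s>s_1-k_B\eta$. Here $\eta>0$ is as small as we please. Eq.(\ref{T2})
gives
\begin{equation}
\frac{d}{dt}\langle\varphi s\rangle=
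\left\langle\frac{\varphi KT_m^2}{T^2}-\frac{\varphi_mJ}{T}\right\rangle
\ge-M\max|\varphi_m|\,\langle|J|\rangle .
\label{E4}
\end{equation}
By Eq.(\ref{E2}), we may now choose $\varepsilon'$ so small that
$\langle\varphi s\rangle>s_1-2k_B\eta$ at the end of the cycle. As
$\varepsilon$ and $\eta$ tend to zero, the final $T_h$ therefore tends to
the solution $T_\sharp$ of $s(T_\sharp,p_f)=s_1$. Equivalently,
$S(T_\sharp)=k_B\ln(p_f/p_1)$.

It remains to find this pressure ratio. With $\Lambda=w_1/w_f$,
Eq.(\ref{V1}) gives $p_f/p_1=\Lambda T_0/T_1$ and
\[
c\ln(T_0/T_1)=k_B\ln\Lambda-\sigma_0+\sigma(T_1).
\]
Since $\sigma(T_1)\ge0$, we have the converse of the ceiling. {\it For a
hard core gas with any conductivity, there are drives whose compression
ratio tends to $\Lambda$ and whose final peak temperature tends to a value
$T_\sharp$ with}
\begin{equation}
S(T_\sharp)\ge\gamma k_B\ln\Lambda-(\gamma-1)\sigma_0 .
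\label{E5}
\end{equation}

Eqs.(\ref{V7}) and (\ref{E5}) differ only by $2(\gamma-1)\sigma_0$.
Dropping $\sigma_0$, we may compare the optimal temperature $T_\sharp$ of a
noble gas with the temperature $T_{ad}$ reached by adiabatic compression
from $T_0$ through the same ratio,
\begin{eqnarray}
T_\sharp\,e^{2\sigma(T_\sharp)/5k_B}&=&T_0\,\Lambda^{2/3},\label{E6}\\
T_{ad}\,e^{2\sigma(T_{ad})/3k_B}&=&T_0\,\Lambda^{2/3}.\label{E7}
\end{eqnarray}
With $\sigma_0$ retained, the adiabat obeys
$S(T_{ad})=\gamma k_B\ln\Lambda-(\gamma-1)[\sigma(T_{ad})-\sigma_0]$. Hence
$T_\sharp>T_{ad}$ whenever $\sigma(T_{ad})>2\sigma_0$. The equilibrium
concentration of excited atoms increases with $T$, so Eq.(\ref{E6}) also
fixes the largest local concentration which a drive can produce.

For example, take the two triply degenerate argon levels at $11.63$ eV and
$11.82$ eV used in \cite{SWS}. At the temperature $7.5\times10^4$ K
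discussed there, they give $\sigma\approx1.58\,k_B$. Adiabatic compression
then needs a ratio $\Lambda$ about $4.9$ times larger than Eq.(\ref{I1})
suggests. The best drive needs a ratio about $2.6$ times larger.

The ceiling also survives ionization. Consider atoms with $a=0$ in Saha
equilibrium, with ionized fraction $z$ and ionization energy $I$. Then
$pw=(1+z)k_BT$ and, up to a constant, $s=C\ln T-k_B\ln p+\sigma$ with
\[
\frac{\sigma(T,p)}{k_B}=z\left(\frac52+\frac{I}{k_BT}\right)
+\ln\frac{1+z}{1-z}.
\]
The enthalpy per nucleus is $C(1+z)T+zI+bp$, and $z$ increases with $T$ at
fixed $p$. Thus $c_p\ge C$ and $\sigma$ increases with $T$. Eq.(\ref{V3})
is replaced by
\[
\Phi=T_he^{\sigma(T_h,p)/C}
\left\langle\frac{w\,e^{\sigma/C}}{1+z}\right\rangle^{2/3}.
\]
Since $1\le1+z\le e^{\sigma/C}$, Eqs.(\ref{V4}), (\ref{V5}) and (\ref{V7})
follow as before. Now $\sigma(T)$ is evaluated at the current pressure,
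$\sigma_0$ is the largest past value of $\sigma(T_0,p)$, and $\delta=0$. We
do not claim optimality in this case.

\section{Conclusions}

The temperature of a heat conducting bubble is limited by its compression
ratio alone, however the bubble is driven. For a hard core gas with frozen
internal states the reason may be seen in three steps. (i) Pick a shell,
and imagine that all the gas outside it has the entropy of that shell.
(ii) Expand or compress this imagined bubble adiabatically until the shell
is at $T_0$. The free volume per particle so obtained is $(F/T_0)^{1/g}$.
(iii) Conduction cannot raise the largest of these volumes from the
interior, while at the wall the imagined volume is the real one. No shell
can therefore behave as if it had been compressed from a volume larger than
the bubble ever had.

Excited states allow conduction to beat the adiabat. In uniform compression
all the atoms absorb energy internally, and the pressure rises more slowly.
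In the cycle of Sec.V most of the gas remains cold and supplies the full
pressure ratio $\Lambda^\gamma$. Only a thin layer, warmed by the wall at
the largest volume, is excited. This layer holds a vanishing fraction of
the atoms, so the optimum concerns the peak temperature and says nothing
about the total light.

In a collapse at finite speed, conduction erases the memory of the maximum
radius. Its place in the adiabatic law is taken by $R_*\propto R_i^{3/7}$.
The constants in Eq.(\ref{D19}) are not claimed to be optimal. They were
derived for frozen internal states, no attraction, and a conductivity
obeying Eq.(\ref{D1}), which may fail at the highest densities.

All the results assume spherical symmetry, uniform pressure, a fixed number
of particles and a wall at $T_0$, with no viscous or chemical heating. A
measured temperature above Eq.(\ref{V7}) would show that one of these
assumptions or the equation of state had failed, as it would in a
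converging shock.

\begin{thebibliography}{99}

\bibitem{Barber} B. P. Barber, R. A. Hiller, R. L\"ofstedt, S. J. Putterman
and K. R. Weninger, Phys. Rep. {\bf 281}, 65 (1997).

\bibitem{Brenner} M. P. Brenner, S. Hilgenfeldt and D. Lohse, Rev. Mod.
Phys. {\bf 74}, 425 (2002).

\bibitem{Lofstedt} R. L\"ofstedt, B. P. Barber and S. J. Putterman, Phys.
Fluids A {\bf 5}, 2911 (1993).

\bibitem{SWS} S. Sivasubramanian, A. Widom and Y. N. Srivastava,
{\it Temperature of a Compressed Bubble with Application to
Sonoluminescence}, arXiv:cond-mat/0207465.

\bibitem{Hickling} R. Hickling, J. Acoust. Soc. Am. {\bf 35}, 967 (1963).

\bibitem{Kamath} V. Kamath, A. Prosperetti and F. N. Egolfopoulos,
J. Acoust. Soc. Am. {\bf 94}, 248 (1993).

\bibitem{Yasui} K. Yasui, J. Acoust. Soc. Am. {\bf 98}, 2772 (1995).

\bibitem{Nigmatulin} R. I. Nigmatulin, N. S. Khabeev and F. B. Nagiev,
Int. J. Heat Mass Transfer {\bf 24}, 1033 (1981).

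\bibitem{Prosperetti} A. Prosperetti, J. Fluid Mech. {\bf 222}, 587 (1991).

\bibitem{Stricker} L. Stricker, A. Prosperetti and D. Lohse, J. Acoust.
Soc. Am. {\bf 130}, 3243 (2011).

\bibitem{Lohse} D. Lohse and S. Hilgenfeldt, J. Chem. Phys. {\bf 107}, 6986
(1997); arXiv:chao-dyn/9708007.

\bibitem{Toegel} R. Toegel, B. Gompf, R. Pecha and D. Lohse, Phys. Rev.
Lett. {\bf 85}, 3165 (2000).

\bibitem{Storey} B. D. Storey and A. J. Szeri, Proc. R. Soc. London A
{\bf 457}, 1685 (2001).

\bibitem{Preston} A. T. Preston, T. Colonius and C. E. Brennen, Phys.
Fluids {\bf 19}, 123302 (2007).

\bibitem{Zhou} G. Zhou and A. Prosperetti, J. Fluid Mech. {\bf 901}, R3
(2020).

\bibitem{Biro} Z. Biro and J. J. L. Vel\'azquez, SIAM J. Math. Anal.
{\bf 32}, 142 (2000).

\bibitem{LW1} C.-C. Lai and M. I. Weinstein, arXiv:2207.04079.

\bibitem{LW2} C.-C. Lai and M. I. Weinstein, arXiv:2305.03569.

\bibitem{Hao} C. Hao, T. Luo and S. Yang, arXiv:2408.15587.

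\bibitem{Holzfuss} J. Holzfuss, M. R\"uggeberg and R. Mettin, Phys. Rev.
Lett. {\bf 81}, 1961 (1998).

\bibitem{LLT} N.-A. Lai, C. Liu and A. Tarfulea, arXiv:2011.07192.

\bibitem{Rayleigh} Lord Rayleigh, Philos. Mag. {\bf 34}, 94 (1917).

\bibitem{Didenko} Y. T. Didenko, W. B. McNamara III and K. S. Suslick,
Phys. Rev. Lett. {\bf 84}, 777 (2000).

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva,
{\it Linear and Quasilinear Equations of Parabolic Type} (American
Mathematical Society, Providence, 1968), Chapters III--V.

\end{thebibliography}

\end{document}
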